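\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\tI}{\widetilde{\mathcal I}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Componentwise rigidity for local holomorphic maps preserving invariant $(p,p)$-forms between bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

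\begin{abstract}
Let $D$ be an irreducible bounded symmetric domain of dimension $n$, and let $1\le p<n$. Suppose that local holomorphic maps $F_i$ of rank at least $p$ from $D$ to arbitrary bounded symmetric domains $\Omega_i$ satisfy $\omega_D^p=\sum\lambda_iF_i^*\omega_{\Omega_i}^p$ with $\lambda_i>0$. We prove that every $F_i$ extends to a proper holomorphic isometric embedding, up to a constant. The case $D=\B^n$, $p=1$ is a recent theorem of Yuan--Zhang and Xiao. The statement fails for $p=n$ on every $D$ of rank at least two.
\end{abstract}

\section{Introduction}

Let $D$ be an irreducible bounded symmetric domain of dimension $n$, let $U\subset D$ be connected and open, and let $F_i:U\to\Omega_i$, $1\le i\le m$, be holomorphic maps into bounded symmetric domains. For $1\le p\le n$ and constants $\lambda_i>0$, consider the identity
\begin{equation}\label{eq:main}
 \omega_D^p=\sum_{i=1}^m\lambda_i\,F_i^*\omega_{\Omega_i}^p
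\end{equation}
between powers of the Bergman forms. For $p=1$ it describes a holomorphic isometry into a product, and for $p=n$ a measure-preserving map. Both cases arose in the work of Clozel--Ullmo \cite{CU03} on correspondences commuting with Hecke correspondences. Mok \cite[Problem 5.3.1]{M11} proposed the study of the intermediate degrees. We ask whether \eqref{eq:main} forces each $F_i$ separately to be an isometry up to a constant.

For $p=1$ the answer is now known. If $D$ has rank at least two, the maps are totally geodesic \cite{CU03,M12}. If $D$ is the disk, Mok's root embeddings \cite{M12} are counterexamples. For $D=\B^n$ with $n\geq2$, the components need not be totally geodesic \cite{M16}, but they are isometries up to constants. This was proved for ball targets in \cite{YZ12}, for balls and Lie balls in \cite{X22}, and for all targets by Yuan--Zhang \cite{YZ26} and independently by Xiao (see \cite{X26}). The paper \cite{X26} also allows negative coefficients under a noncancellation condition, again for $p=1$.

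For $p\geq2$, the earlier results known to us restrict the targets or the number of maps. Mok--Ng \cite{MN12} treated $p=n\ge2$ with all $\Omega_i=D$. Yuan \cite{Y17} treated, with equal weights, maps from $\B^n$ to balls for every $p$. He also treated maps of full rank from $D$ to itself when $p$ exceeds the null dimension of the curvature of $D$. Chan--Yuan \cite{CY23} treated a single map with $p<n$. When the targets have large null dimension, even algebraicity was left open in \cite{Y17}.

\medskip

We answer the question in every degree below the top one, for all irreducible sources and all targets. Write $\gamma_\Omega$ for the genus of $\Omega$. If $\Omega$ is reducible, this means the greatest common divisor of the genera of its factors.

\begin{theorem}\label{thm:main}
Let $D$ be an irreducible bounded symmetric domain of dimension $n$, let $1\le p<n$, and let $U\subset D$ be connected and open. Let $F_i:U\to\Omega_i$, $1\le i\le m$, be holomorphic maps into bounded symmetric domains, each of rank at least $p$ at some point. If \eqref{eq:main} holds with constants $\lambda_i>0$, then there are integers $k_i\geq1$ such that each $F_i$ extends to a proper holomorphic embedding of $D$ into $\Omega_i$ with
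\begin{equation}\label{eq:conclusion}
 F_i^*\omega_{\Omega_i}=\frac{\gamma_{\Omega_i}k_i}{\gamma_D}\,\omega_D,
 \qquad
 \sum_{i=1}^m\lambda_i\Bigl(\frac{\gamma_{\Omega_i}k_i}{\gamma_D}\Bigr)^p=1.
\end{equation}
If $D$ has rank at least two, every $F_i$ is totally geodesic.
\end{theorem}

The main theorem of \cite{YZ26} is the case $D=\B^n$, $p=1$. The hypothesis on the rank of $F_i$ only discards maps that contribute nothing to \eqref{eq:main}. If all $\Omega_i=D$, the theorem says that each $F_i$ is an automorphism. For $p<n$, this removes both the condition on the null dimension and the full rank assumption from \cite[Theorem 2.2]{Y17}.

The condition $p<n$ cannot be dropped. The root embeddings show this for the disk, and Proposition~\ref{prop:top} shows it for every $D$ of rank at least two. One case is left undecided here: $D=\B^n$ and $p=n\geq2$, with targets of higher rank. See Remark~\ref{rem:ball}.

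We use the framework of \cite{YZ26,X26}. The polarized potentials are shown to be algebraic and are placed on a product of finite covers, and the aim is to prove that their only relevant zero is the incidence divisor. For $p=1$ the identity is linear in the potentials, so a residue detects every other zero. For $p\geq2$ the identity is nonlinear, and the $p$-th power of the form can lose its leading pole along a zero divisor with degenerate Levi form. We therefore follow an unwanted zero to its intersection with the incidence divisor. Successive limits along boundary components turn \eqref{eq:main} into numerical identities between vanishing orders. Together with the first subleading term along the incidence divisor, these identities show that the intersection cannot exist. Algebraicity comes from a curvature computation on the Zariski closure of the graph of the $1$-jet.

\medskip

We close the introduction with some notation. All domains are in their Harish--Chandra realizations, and $\omega_\Omega$ is $\ii\,\partial\bar\partial\log$ of the Bergman kernel. That kernel is a constant multiple of $N_\Omega^{-\gamma_\Omega}$, where $N_\Omega$ is the generic norm, or a product of powers of generic norms if $\Omega$ is reducible. We regard $N_\Omega$ as a polynomial in two independent variables. It satisfies $N_\Omega(\zeta,0)=1$, and $N_\Omega(\zeta,\bar\zeta')\neq0$ for $\zeta,\zeta'\in\Omega$. We write $D\subset V\subset M$, where $V=\C^n$ and $M$ is the compact dual. The conjugate spaces are $\overline V\subset\overline M$, and $K(z,w)=N_D(z,w)$ on $V\times\overline V$.

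\section{A rigidity result for kernels of finite rank}

Let $X$ and $Y$ be irreducible complex varieties of positive dimension. A \emph{kernel} on $X\times Y$ is a nonzero finite sum $u=\sum f_\alpha(x)g_\alpha(y)$ of products of rational functions. It is \emph{split} if $u=f(x)g(y)$. Put
\[
 \theta_u=-d_xd_y\log u,
\]
a rational bilinear form on $TX\times TY$. Let $\wedge^p\theta_u$ be the form on $\wedge^pTX\times\wedge^pTY$ given by its $p\times p$ minors. A prime divisor of $X\times Y$ is \emph{mixed} if it dominates both factors.

Let $\I\subset M\times\overline M$ be the closure of $\{K=0\}$. Theorem~\ref{thm:main} will follow from the next result, in which no Hermitian symmetry is assumed.

\begin{theorem}\label{thm:kernels}
Let $D$ be irreducible of dimension $n$, and let $1\le p<n$. Let $X\to M$ and $Y\to\overline M$ be finite surjective morphisms from normal irreducible projective varieties. Then the preimage $\tI\subset X\times Y$ of $\I$ is a mixed prime divisor. Suppose that kernels $Q_i$ on $X\times Y$ satisfy
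\begin{equation}\label{eq:kernel-identity}
 \sum_{i=1}^m\lambda_i\wedge^p\theta_{Q_i}=\wedge^p\theta_K,\qquad\lambda_i>0,
\end{equation}
and put $k_i=\ord_{\tI}Q_i$. Then $\sum\lambda_ik_i^p=1$, and $Q_i/K^{k_i}$ is split whenever $k_i>0$.
\end{theorem}

\subsection{Kernels and the incidence divisor}

The first lemma is a form of the residue argument in \cite{YZ26,X26}.

\begin{lemma}\label{lem:split}
A nonzero rational function on $X\times Y$ is a kernel if and only if it has no mixed pole. A kernel without mixed zeros is split. If $u_i$ are kernels and $\sum c_i\theta_{u_i}=0$ with all $c_i>0$, then every $u_i$ is split.
\end{lemma}

\begin{proof}
A prime divisor that is not mixed has the form $E\times Y$ or $X\times E$. A function without mixed poles is therefore regular on a product $X^0\times Y^0$ of smooth affine open sets, so it is a finite sum of products. The converse is clear. If there are no mixed zeros either, we can arrange that the function is a unit on $X^0\times Y^0$. It then splits by Rosenlicht's theorem \cite[Proposition 1.1]{KKV89}.

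At a general point of a mixed divisor $\Gamma=\{h=0\}$, both $d_xh$ and $d_yh$ are nonzero, and
\[
 \theta_u=(\ord_\Gamma u)\,\frac{d_xh\otimes d_yh}{h^2}+O(1/h).
\]
Hence $\sum c_i\ord_\Gamma u_i=0$, and all these orders vanish.
\end{proof}

We recall some standard facts about $D$; see \cite{L77}, and \cite{RRS92} for the orbits. Let $G$ be the complexification of $\Aut_0(D)$. It acts on $M\times\overline M$. Fix a minimal tripotent $e$, with Peirce decomposition $V=V_2\oplus V_1\oplus V_0$ and $V_2=\C e$.

\begin{enumerate}[label=(\alph*)]
\item The divisor $\I$ is irreducible, ample and $G$-invariant. An element of $G$ multiplies $K$ by a split function, so it preserves $\theta_K$. The fibers $\I_w\subset M$ are translates of $M\setminus V$. They are irreducible hypersurfaces, distinct for distinct $w\in\overline M$. The same holds with the factors interchanged.

\item The $G$-orbits are those of the points $(e',\bar e')$, with $e'$ a tripotent, and they have codimension $\dim V_2(e')$. Thus $\I^\circ=G\cdot(e,\bar e)$ is smooth and open in $\I$, and its complement has codimension at least two in $\I$.

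\item The space $V_0$ is zero exactly when $D$ has rank one. Otherwise $D_0=D\cap V_0$ is irreducible of rank one less, with generic norm $K_0=K|_{V_0\times\overline V_0}$. For $a\in V_0$, $b\in\overline V_0$ and $\epsilon=1-t$,
\begin{equation}\label{eq:peirce}
 K(te+a,\bar e+b)=\epsilon K_0(a,b),\qquad
 \theta_K(te+a,\bar e+b)=\epsilon^{-2}\oplus\epsilon^{-1}L(a,b)\oplus\theta_{K_0}(a,b).
\end{equation}
The blocks correspond to $V_2,V_1,V_0$, and $L(a,b)$ is nondegenerate for $(a,b)$ near zero.
\end{enumerate}
The last formula holds because $\theta_K$ is given by the inverse of the Bergman operator, and the Bergman operator of a sum of orthogonal elements is the product of their Bergman operators.

On $\I^\circ$ let $H\subset TM$ and $H'\subset T\overline M$ be the tangent bundles of the fibers of the two projections. In the affine chart they are the kernels of $d_zK$ and $d_wK$. Let $\ell=d_zd_wK$ be the Levi pairing on $H\times H'$, and let $\cN\subset H$, $\cN'\subset H'$ be its left and right kernels. At $(e,\bar e)$ we have
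\[
 H=V_1\oplus V_0,\qquad \cN=V_0,\qquad \ell|_{V_1\times\overline V_1}=-L(0,0),
\]
and $H',\cN'$ are the conjugate spaces.

For local sections $\xi$ of $H$ and $\eta$ of $H'$, let $\nabla_\xi\eta$ be the derivative along $\xi$ of the $\overline V$-valued function $\eta$. Every function $\Phi$ holomorphic near a point of $\I^\circ$ satisfies
\begin{equation}\label{eq:hessian}
 d_zd_w\Phi(\xi,\eta)=\xi(\eta\Phi)-(\nabla_\xi\eta)\Phi .
\end{equation}
Taking $\Phi=K$ shows that $\nabla_\xi\eta$ lies in $H'$ whenever $\ell(\xi,\eta)=0$.

\begin{lemma}\label{lem:span}
Let $n\geq2$ and fix $w$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item As $z$ varies in $\I_w$ with $(z,w)\in\I^\circ$, the hyperplane $H'$ is not constant. If $\rank D\geq2$, the spaces $\cN'$ span $T_w\overline M$.
\item If $\rank D\geq2$, then at each point $H'$ is spanned by $\cN'$ and the vectors $\nabla_\xi\eta$, where $\xi\in H$ and $\eta$ is a local section of $\cN'$.
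\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the stabilizer of $w$ acts irreducibly on $T_w\overline M$.

For (ii), put $\nu(z)=d_wK(z,w)$. The map $z\mapsto[\nu(z)]$ is equivariant under this stabilizer. Its image $\mathcal C\subset\PP T_w^*\overline M$ is the orbit of the class of a minimal tripotent, which is the closed orbit. The affine tangent space of $\mathcal C$ is $\C\nu+d\nu(H)$, and this is the annihilator of $\cN'$. Since $\cN'\ne0$ and $\mathcal C$ spans the projective space, $\mathcal C$ is smooth and not linear. Its Gauss map is therefore finite \cite[Chapter I, \S2]{Z93}, and hence an immersion by homogeneity.

Suppose that a covector $\beta$ kills $\cN'$ and all the vectors $\nabla_\xi\eta$. Extend it to a local section of the annihilator of $\cN'$. Differentiating $\beta(\eta)=0$ shows that $\nabla_\xi\beta$ kills $\cN'$ at the given point, for every $\xi$. Thus $\beta$ lies in the kernel of the second fundamental form of $\mathcal C$. It follows that $\beta\in\C\nu$, so $\beta$ kills $H'$.
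\end{proof}

The next lemma is proved for the ball in \cite{YZ26}, and irreducibility for sources of higher rank is established in \cite{X26}. We give a short proof using inertia groups.

\begin{lemma}\label{lem:prime}
For $n\geq2$ and $X,Y$ as in Theorem~\ref{thm:kernels}, $\tI$ is a mixed prime divisor, and $\ord_{\tI}K=1$.
\end{lemma}

\begin{proof}
Every component of $\tI$ maps onto $\I$. It is therefore mixed and unramified at its general point, so $K$ has order one along it.

To prove irreducibility we may assume that the covers are Galois, with groups $\cG_X$ and $\cG_Y$. Their product permutes the components transitively. Let $\Sigma$ be the stabilizer of one component. By (a), the preimages of $\I$ in $X\times\overline M$ and in $M\times Y$ are irreducible. Hence $\Sigma$ surjects onto both $\cG_X$ and $\cG_Y$. It follows that $\Sigma_Y=\Sigma\cap\cG_Y$ is normal in $\cG_Y$, and that it is the stabilizer in $\cG_Y$ of every component.

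Let $E\subset Y$ be a prime divisor, and let $y\in E$ be general, with image $w$. Since $\dim E\geq1$, (a) shows that $\I_w$ is not contained in the branch locus of $X\to M$. Choose $x$ over a general point of $\I_w$. A local equation of $\I$ has nonzero derivative in the $x$-direction at $(x,y)$, so $\tI$ is smooth there. The unique component through $(x,y)$ is preserved by the inertia group of $E$. Thus $\Sigma_Y$ contains all inertia groups, and $Y/\Sigma_Y\to\overline M$ is unramified in codimension one. By purity of the branch locus and simple connectedness of $\overline M$, we get $\Sigma_Y=\cG_Y$. Hence $\Sigma=\cG_X\times\cG_Y$.
\end{proof}

\subsection{Limits along the incidence divisor}

In this subsection $n\geq1$, $c\in\{0,1\}$ and $n'=n-c\geq1$. An \emph{admissible pair} for $D$ consists of irreducible varieties $X,Y$ of dimensions $n,n'$, with rational maps $X\dashrightarrow V$ and $Y\dashrightarrow\overline V$ that are generically finite onto their images. Then $K$ is a kernel on $X\times Y$. It has a mixed zero by Lemma~\ref{lem:split}, because $\theta_K$ is nondegenerate on $V\times\overline V$.

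Given kernels $u_1,\dots,u_m$, let $\cL(K;u_1,\dots,u_m)$ be the Zariski closure of the set of tuples of $n'\times n'$ matrices
\[
 \Bigl(\bigl(\theta_K(\xi_\alpha,\eta_\beta)\bigr),\ \bigl(\theta_{u_1}(\xi_\alpha,\eta_\beta)\bigr),\ \dots,\ \bigl(\theta_{u_m}(\xi_\alpha,\eta_\beta)\bigr)\Bigr).
\]
Here $(x,y)$ runs over the smooth points where the forms are regular, and $\xi_\alpha\in T_xX$, $\eta_\beta\in T_yY$ are arbitrary. The closure does not change if $(x,y)$ is confined to a nonempty Euclidean open set. An identity between the $p\times p$ minors of linear combinations of the forms holds on all of $\cL$.

Let $Z$ be a mixed zero divisor of $K$, put $\mu_i=\ord_Zu_i$, and choose a general point $(x_0,y_0)\in Z$. The map from $X$ is \'etale at $x_0$, and the map from $Y$ is an immersion at $y_0$. The general fiber of $Z\to Y$ has dense image in the corresponding $\I_w$, so our point lies over $\I^\circ$. If $c=1$, Lemma~\ref{lem:span}(i) also gives $T_{y_0}Y\neq H'$, and $\cN'\not\subset T_{y_0}Y$ when $\rank D\geq2$.

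Move the image of $(x_0,y_0)$ to $(e,\bar e)$ by an element of $G$. This does not change $\theta_K$. Let $A\ni x_0$ and $B\ni y_0$ be the irreducible components of the preimages of $e+V_0$ and $\bar e+\overline V_0$. They are points if $D$ has rank one. Otherwise $Y$ is transversal to $\bar e+\overline V_0$ at $y_0$, so $\dim B=\dim V_0-c$. If $\dim B>0$, then $(A,B)$ is an admissible pair for $D_0$. Put $d=n'-\dim B$.

\begin{lemma}\label{lem:limit}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\dim B>0$, there are kernels $\hat u_i$ on $A\times B$, equal to $u_i|_{A\times B}$ when $\mu_i=0$, such that
\[
 (I_d\oplus S_0,\ \mu_1I_d\oplus S_1,\ \dots,\ \mu_mI_d\oplus S_m)\in\cL(K;u_1,\dots,u_m)
\]
for every $(S_0,\dots,S_m)\in\cL(K_0;\hat u_1,\dots,\hat u_m)$. If $\dim B=0$, the same holds with the blocks $S_i$ omitted.
\item The set $\cL(K;u_1,\dots,u_m)$ contains a tuple $(I,\Delta_1,\dots,\Delta_m)$, where
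\[
 \Delta_i=\operatorname{diag}(q_{i1},\dots,q_{in'}),\qquad q_{il}\in\mathbb Z_{\geq0},\qquad q_{i1}=\ord_Zu_i.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Near $(x_0,y_0)$ write $u_i=K^{\mu_i}v_i$, with $v_i$ holomorphic and nonzero. Let $\partial_e$ be the lift to $X$ of the constant vector field $e$, and set
\[
 \hat u_i=(\partial_e^{\mu_i}u_i)|_{A\times B}.
\]
This is a finite sum of products of rational functions. By \eqref{eq:peirce}, it equals $\mu_i!\,(-K_0)^{\mu_i}v_i$ near $(x_0,y_0)$. Thus, if $\dim B>0$, it is a kernel, and on $A\times B$
\begin{equation}\label{eq:hat}
 \theta_{\hat u_i}=\mu_i\theta_{K_0}+\theta_{v_i}.
\end{equation}

Take $(e+a,\bar e+b)\in A\times B$ near $(x_0,y_0)$, and write $y=\bar e+b$. By our choice of $y_0$, there is $\eta_1\in T_yY$ with $\overline V_2$-component $\bar e$. There are also $\eta_2,\dots,\eta_d\in T_yY\cap(\overline V_1\oplus\overline V_0)$ with linearly independent $\overline V_1$-components. Let $\xi_1=e$, and choose $\xi_2,\dots,\xi_d\in V_1$ dual to those components with respect to $L(a,b)$. For $\alpha>d$, take arbitrary $\xi_\alpha\in V_0$ and $\eta_\alpha\in T_yB$.

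Evaluate the forms at $(te+a,y)$, after multiplying $\xi_1,\eta_1$ by $\epsilon=1-t$ and $\xi_\alpha,\eta_\alpha$ by $\epsilon^{1/2}$ for $2\le\alpha\le d$. By \eqref{eq:peirce}, the matrix of $\theta_K$ tends to $I_d\oplus\theta_{K_0}$ as $\epsilon\to0$. Since $\theta_{v_i}$ is holomorphic, its matrix tends to $0\oplus\theta_{v_i}|_{A\times B}$. By \eqref{eq:hat}, the matrix of $\theta_{u_i}=\mu_i\theta_K+\theta_{v_i}$ tends to $\mu_iI_d\oplus\theta_{\hat u_i}$. Taking Zariski closures proves (i).

Part (ii) follows from (i) by induction on the rank of $D$, using any mixed zero divisor of $K_0$ on $A\times B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernels}}

We argue by induction on the rank of $D$. By Lemmas~\ref{lem:split} and \ref{lem:prime}, each $u_i=Q_i/K^{k_i}$ is a kernel of order zero along $\tI$. The hypothesis reads
\begin{equation}\label{eq:E}
 \sum_i\lambda_i\wedge^p(k_i\theta_K+\theta_{u_i})=\wedge^p\theta_K .
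\end{equation}
Put $\cP=\{i:k_i>0\}$. We use the same letters $H,H',\cN,\cN'$ on the part of $\tI$ that lies over $\I^\circ$ and where both covers are \'etale.

\medskip
\noindent\emph{Step 1. We have}
\begin{equation}\label{eq:sum}
 \sum_i\lambda_ik_i^p=1.
\end{equation}
Apply Lemma~\ref{lem:limit}(ii) with $c=0$ and $Z=\tI$, so that $q_{i1}=0$. The principal minors in \eqref{eq:E} give
\begin{equation}\label{eq:numerical}
 \sum_i\lambda_i\prod_{j\in J}(k_i+q_{ij})=1
\end{equation}
for every set $J$ of $p$ indices. Let $l\neq1$. Since $p<n$, we can choose $J$ with $1\in J$ and $l\notin J$. Replacing $1$ by $l$ and subtracting yields
\[
 \sum_i\lambda_i\,q_{il}\prod_{j\in J\setminus\{1\}}(k_i+q_{ij})=0.
\]
All terms are nonnegative, so $q_{il}=0$ for $i\in\cP$. Now \eqref{eq:numerical} with $1\in J$ gives \eqref{eq:sum}.

If $p=1$, then \eqref{eq:E} and \eqref{eq:sum} give $\sum\lambda_i\theta_{u_i}=0$, and Lemma~\ref{lem:split} finishes the proof. From now on $2\le p<n$.

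\medskip
\noindent\emph{Step 2. If $\rank D\geq2$ and $i\in\cP$, then $\theta_{u_i}$ vanishes on $\cN\times\cN'$ at a general point of $\tI$.}

Apply Lemma~\ref{lem:limit}(i) at that point. Here $\hat u_i=u_i|_{A\times B}$ and $d=n-\dim V_0$. Set $p'=\max(1,p-d)$ and $j=p-p'$, so that $1\le j\le d$. Take the minors in \eqref{eq:E} whose rows and columns consist of the first $j$ indices and $p'$ indices from the last block. They give
\[
 \sum_{i\in\cP}\lambda_ik_i^{j}\wedge^{p'}(k_i\theta_{K_0}+\theta_{\hat u_i})=\wedge^{p'}\theta_{K_0}
 \qquad\text{on }A\times B.
\]
If $p'=1$, then \eqref{eq:sum} and Lemma~\ref{lem:split} show that $\hat u_i$ is split for $i\in\cP$.

If $p'>1$, then $p'=p-d<\dim V_0$. Apply the theorem for $D_0$ to the kernels $K_0^{k_i}\hat u_i$, $i\in\cP$, after replacing $A$ and $B$ by the normalizations of the compact duals in their function fields. The orders $k_i'$ of these kernels along the incidence divisor satisfy $k_i'\geq k_i>0$, and
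\[
 \sum_{i\in\cP}\lambda_ik_i^j(k_i')^{p'}=1.
\]
Comparison with \eqref{eq:sum} gives $k_i'=k_i$, so again $\hat u_i$ is split. In both cases $\theta_{\hat u_i}=0$, which is the claim.

\medskip
\noindent\emph{Step 3. Let $\Theta=\sum_{i\in\cP}\lambda_ik_i^{p-1}\theta_{u_i}$. At a general point of $\tI$, we have $\Theta(\xi,\eta)=0$ in the following cases:}
\begin{equation}\label{eq:pairs}
 \begin{cases}
 \xi\in H,\ \eta\in H',\ \ell(\xi,\eta)=0,&\text{if }\rank D=1,\\
 \xi\in H,\ \eta\in\cN',&\text{if }\rank D\geq2.
 \end{cases}
\end{equation}

Move the point to $(e,\bar e)$. Choose bases $(\xi_\alpha)$ of $V$ and $(\eta_\alpha)$ of $\overline V$ that are adapted to the Peirce decomposition and dual with respect to $\theta_K(0,0)$, with $\xi_1=e$ and $\eta_1=\bar e$. At $(te,\bar e)$, multiply the basis vectors in the three Peirce spaces by $\epsilon$, $\epsilon^{1/2}$ and $1$. The matrix of $\theta_K$ is then the identity. Let $T_i$ be the matrix of $\theta_{u_i}$.

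Put $s=1$ if $\rank D=1$, and $s=1/2$ otherwise. For $i\in\cP$ we have $T_i=O(\epsilon^s)$. In higher rank this uses Step 2, which makes the block of $V_0\times\overline V_0$ of size $O(\epsilon)$. For $i\notin\cP$ the matrix $T_i$ is bounded, its first row and column are $O(\epsilon)$, and its first entry is $O(\epsilon^2)$. Hence its minors that involve the first row and the first column are $O(\epsilon^2)$.

Take indices $\alpha\neq\beta$ with $\xi_\alpha\in V_1$, and with $\eta_\beta\in\overline V_1$ in rank one and $\eta_\beta\in\overline V_0$ in higher rank. Since $2\le p<n$, there is a set $J$ of $p-1$ indices that contains $1$ and avoids $\alpha,\beta$. The minor of \eqref{eq:E} with rows $(J,\alpha)$ and columns $(J,\beta)$ gives
\[
 \sum_{i\in\cP}\lambda_ik_i^{p-1}(T_i)_{\alpha\beta}=O(\epsilon^{2s}).
\]
The left side is $\epsilon^s\Theta(\xi_\alpha,\eta_\beta)$, evaluated at $(te,\bar e)$. Letting $\epsilon\to0$ gives $\Theta(\xi_\alpha,\eta_\beta)=0$ at $(e,\bar e)$. In rank one, every $\ell$-orthogonal pair of nonzero vectors occurs as $(\xi_\alpha,\eta_\beta)$ for suitable bases. In higher rank, the remaining pairs in \eqref{eq:pairs} are covered by Step 2.

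\medskip
\noindent\emph{Step 4. No $u_i$ with $i\in\cP$ vanishes on a prime divisor $Z$ of $\tI$ that dominates both $X$ and $Y$.}

Suppose that one does, and work near a general point of $Z$. There both covers are \'etale, all $u_i$ are holomorphic, and by (b) the point lies over $\I^\circ$. Let $h$ be a local equation of $Z$ in $\tI$. Since $Z$ dominates both factors, $dh$ is nonzero on $H$ and on $H'$. Put
\[
 \Phi=\sum_{i\in\cP}\lambda_ik_i^{p-1}\log u_i.
\]
On $\tI$ we have $\Phi=\kappa\log h+(\text{holomorphic})$, with $\kappa>0$. For local sections $\xi,\eta$ as in \eqref{eq:pairs}, Step 3 and \eqref{eq:hessian} give
\begin{equation}\label{eq:tangential}
 \xi(\eta\Phi)=(\nabla_\xi\eta)\Phi.
\end{equation}
All derivatives here are tangent to $\tI$. The right side has at most a simple pole along $Z$, so
\begin{equation}\label{eq:double}
 (\xi h)(\eta h)=0\quad\text{on }Z.
\end{equation}

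If $\rank D=1$, then $\ell$ is nondegenerate and $\dim H=n-1\geq2$. At our point choose $\xi$ such that $\xi h\neq0$ and $\ell(\xi,\cdot)$ is not proportional to $dh|_{H'}$. There is then $\eta$ with $\ell(\xi,\eta)=0$ and $\eta h\neq0$. This pair extends to $\ell$-orthogonal local sections, contradicting \eqref{eq:double}.

If $\rank D\geq2$, then \eqref{eq:double} gives $\eta h=0$ on $Z$ for every section $\eta$ of $\cN'$. Hence $\eta\Phi$ is holomorphic. By \eqref{eq:tangential}, so is $(\nabla_\xi\eta)\Phi$, and therefore $(\nabla_\xi\eta)h=0$ on $Z$. Lemma~\ref{lem:span}(ii) now gives $dh|_{H'}=0$, a contradiction.

\medskip
\noindent\emph{Step 5. Every $u_i$ with $i\in\cP$ is split.}

Otherwise some $u_{i_0}$ with $i_0\in\cP$ has a mixed zero divisor $\Gamma\neq\tI$. Since $\tI$ supports an ample Cartier divisor, $\Gamma\cap\tI$ has a component $Z$ of dimension $2n-2$. If $Z$ dominated both factors, $u_{i_0}$ would be regular and zero at its general point, contrary to Step 4. Interchanging the factors if necessary, we may assume that the image $Y'$ of $Z$ in $Y$ is a proper subvariety.

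The fibers of $\tI\to Y$ have dimension $n-1$. Hence $Y'$ is a prime divisor, and each fiber of $Z\to Y'$ maps onto some $\I_w$. These hypersurfaces vary with $w$, so $Z$ dominates $X$. After applying an element of $G$, we may assume that $Y'$ does not lie over $\overline M\setminus\overline V$. Then $(X,Y')$ is an admissible pair with $c=1$, and $Z$ is a mixed zero divisor of $K$ on $X\times Y'$.

Write $u_i=\sum f_\alpha g_\alpha$ with the $f_\alpha$ linearly independent. Let $r_i=\min_\alpha\ord_{Y'}g_\alpha$, and let $g\in\C(Y)$ be a uniformizer of $Y'$. The functions $g^{-r_i}u_i$ are regular on a product $X^0\times Y^0$ of Zariski open sets with $Y^0\cap Y'\neq\emptyset$. They restrict to kernels $u_i'$ on $X\times Y'$, and $\theta_{u_i'}$ is the restriction of $\theta_{u_i}$. Thus \eqref{eq:E} holds on $X\times Y'$ for the $u_i'$. Moreover, $g^{-r_{i_0}}u_{i_0}$ vanishes on $\Gamma$, and $Z\subset\Gamma$ meets $X^0\times Y^0$. Hence $\ord_Zu_{i_0}'>0$.

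Apply Lemma~\ref{lem:limit}(ii) to the kernels $u_i'$ and the divisor $Z$. It gives integers $q_{ij}\geq0$ with $q_{i_01}>0$. Since $p\le n-1=\dim Y'$, the leading principal $p\times p$ minor is available, and
\[
 1=\sum_i\lambda_i\prod_{j=1}^p(k_i+q_{ij})>\sum_i\lambda_ik_i^p=1.
\]
This contradiction proves Theorem~\ref{thm:kernels}.\qed

\section{Proof of the main theorem}

After composing with automorphisms, we may assume that $0\in U$ and $F_i(0)=0$. On $U^*=\{\bar z:z\in U\}$ put $F_i^\#(w)=\overline{F_i(\bar w)}$, and define
\[
 Q_i(z,w)=N_{\Omega_i}\bigl(F_i(z),F_i^\#(w)\bigr).
\]
We first show that these potentials are algebraic. The idea of lifting a metric identity to an algebraic hull of the graph comes from \cite{HY14,X26}, and the curvature of $\wedge^pT\Omega_i$ is used in \cite{MN12,Y17}. Because we prove algebraicity only for the potentials, we do not need this curvature to be strictly negative.

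We use the following property of the Bergman metric of a bounded symmetric domain:
\begin{equation}\label{eq:curvature}
 R(\xi,\bar\xi,\eta,\bar\eta)\le0,\quad\text{and equality implies }\langle\xi,\eta\rangle=0.
\end{equation}
Indeed, the left side is $-\|[\xi,\bar\eta]\|^2$ for a suitable norm on the isotropy algebra. The inner product $\langle\xi,\eta\rangle$ is a constant multiple of the trace of $[\xi,\bar\eta]$ on the holomorphic tangent space.

\begin{proposition}\label{prop:algebraic}
Let $1\le p\le n$. Suppose that \eqref{eq:main} holds and that each $F_i$ has rank at least $p$ at some point. Then each $Q_i$ is a finite sum $\sum f_\alpha(z)g_\alpha(w)$ with $f_\alpha$ and $g_\alpha$ algebraic.
\end{proposition}

\begin{proof}
Let $\mathcal W$ be the Zariski closure of the image of
\[
 \jmath(z)=\bigl(z,(F_i(z))_i,(dF_i(z))_i\bigr)
\]
in the affine space with coordinates $(z,(\zeta_i),(A_i))$. It is irreducible, and the image of any nonempty open subset of $U$ is Zariski dense in it.

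Fix $v_1,\dots,v_p\in V$, and put $\sigma_i=A_iv_1\wedge\dots\wedge A_iv_p$. By \eqref{eq:main},
\begin{equation}\label{eq:jet}
 \sum_i\lambda_i\|\sigma_i\|_{\zeta_i}^2=\|v_1\wedge\dots\wedge v_p\|_z^2
\end{equation}
on $\jmath(U)$, where the norms come from the Bergman metrics. After clearing denominators, this is a polynomial identity in the coordinates and their conjugates. By polarization it holds on the product of $\jmath(U)$ with its conjugate, hence on the product of $\mathcal W$ with its conjugate. Thus \eqref{eq:jet} holds at every point of $\mathcal W$ with $z\in D$ and $\zeta_i\in\Omega_i$.

Choose a small ball $U'\subset U$ on which every $dF_i$ has rank at least $p$ and $\jmath$ takes values in the smooth locus of $\mathcal W$. The projection $\pi:\mathcal W\to V$ is a submersion along $\jmath(U')$, since $\jmath$ is a section. Let $(0,(\dot\zeta_i(z)),(\dot A_i(z)))$ be a holomorphic section of $\ker d\pi$ along $\jmath(U')$.

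For fixed $z\in U'$, take a holomorphic curve in $\pi^{-1}(z)$ through $\jmath(z)$ with this tangent vector, and let $t$ be its parameter. The right side of \eqref{eq:jet} is constant on the curve. Applying $\partial_t\partial_{\bar t}$ at $\jmath(z)$ gives
\[
 0=\sum_i\lambda_i\Bigl(\|\nabla_t\sigma_i\|^2-\|\sigma_i\|^2\sum_{l=1}^pR\bigl(\dot\zeta_i,\overline{\dot\zeta_i},e_{il},\bar e_{il}\bigr)\Bigr).
\]
Here $\nabla$ is the Chern connection, and $(e_{il})_l$ is an orthonormal basis of the span of the vectors $dF_i(v_l)$. The curvature term is absent if $\sigma_i=0$. By \eqref{eq:curvature}, $\dot\zeta_i$ is orthogonal to this span whenever $\sigma_i\neq0$. Varying the $v_l$, we find that $\dot\zeta_i(z)$ is orthogonal to the whole image of $dF_i(z)$.

Now consider the holomorphic function
\[
 h_i(z,w)=(d_\zeta\log N_{\Omega_i})\bigl(F_i(z),F_i^\#(w)\bigr)\cdot\dot\zeta_i(z)
 \qquad\text{on }U'\times U^*.
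\]
The orthogonality says that $d_wh_i=0$ on $\{w=\bar z\}$, and hence everywhere. Also $h_i(z,0)=0$, because $N_{\Omega_i}(\zeta,0)=1$. Therefore $h_i\equiv0$.

It follows that, for fixed $w$, the polynomial $P_w=N_{\Omega_i}(\zeta_i,F_i^\#(w))$ satisfies
\[
 dP_w\wedge dz_1\wedge\dots\wedge dz_n=0
\]
on the tangent spaces of $\mathcal W$ at the points of $\jmath(U')$. By Zariski density this holds on the whole smooth locus. So $P_w|_{\mathcal W}$ is algebraic over $\C(z)$, and $Q_i(\cdot,w)=P_w\circ\jmath$ is an algebraic function.

Since $N_{\Omega_i}$ is a polynomial, we can write $Q_i=\sum f_\alpha(z)g_\alpha(w)$ with both families linearly independent. Each $f_\alpha$ is a linear combination of finitely many functions $Q_i(\cdot,w)$, so it is algebraic. The $g_\alpha$ are algebraic by Hermitian symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ and $Y$ be the normalizations of $M$ and $\overline M$ in the finite extensions generated by all the $f_\alpha$ and all the $g_\alpha$ of Proposition~\ref{prop:algebraic}, respectively. The $Q_i$ are kernels on $X\times Y$. Polarizing \eqref{eq:main} gives \eqref{eq:kernel-identity} with the weights $\lambda_i(\gamma_{\Omega_i}/\gamma_D)^p$.

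Theorem~\ref{thm:kernels} provides integers $k_i\geq0$ that satisfy the second equation in \eqref{eq:conclusion}. For $k_i>0$ it also gives $\theta_{Q_i}=k_i\theta_K$, which on $\{w=\bar z\}$ is the first equation. Substituting these equations into \eqref{eq:main} leaves
\[
 \sum_{k_i=0}\lambda_iF_i^*\omega_{\Omega_i}^p=0.
\]
Each term is a nonnegative form, and it is nonzero wherever $F_i$ has rank at least $p$. Hence no $k_i$ is zero.

By Mok's theorems \cite{M12}, a germ of holomorphic isometry, up to a positive constant, between the Bergman metrics of bounded symmetric domains extends to a proper holomorphic isometric embedding. It is totally geodesic if the source is irreducible of rank at least two. This completes the proof.
\end{proof}

In the top degree, homogeneous K\"ahler metrics that are not symmetric give counterexamples.

\begin{proposition}\label{prop:top}
Let $D$ be irreducible of dimension $n$ and rank at least two. There are a bounded symmetric domain $\Omega$, a holomorphic embedding $F:D\to\Omega$ and a constant $\lambda>0$ such that $\omega_D^n=\lambda F^*\omega_\Omega^n$, but $F^*\omega_\Omega$ is not a multiple of $\omega_D$.
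\end{proposition}

\begin{proof}
The stabilizer $P\subset\Aut_0(D)$ of the boundary component $e+D_0$ is a parabolic subgroup, so it acts transitively on $D$. The realization of $D$ as a Siegel domain of the third kind gives a $P$-equivariant holomorphic surjection $\rho:D\to D_0$ \cite[Chapter III]{AMRT}. Put $\Omega=D\times D_0$ and $F=(\mathrm{id},\rho)$. The K\"ahler form
\[
 F^*\omega_\Omega=\omega_D+\rho^*\omega_{D_0}
\]
is $P$-invariant, so its $n$-th power is a constant multiple of $\omega_D^n$. The form $\rho^*\omega_{D_0}$ is nonzero and degenerate, so it is not a multiple of $\omega_D$.
\end{proof}

Irreducible targets occur as well. The map $Z\mapsto\operatorname{diag}(Z,z_{11})$ from the Siegel upper half-space of degree $r\geq2$ to that of degree $r+1$ is an example. The same argument applies, with the group generated by real translations and the maps $Z\mapsto gZg^t$, where $g$ is real, invertible and lower triangular.

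\begin{remark}\label{rem:ball}
For $D=\B^n$ and $p=n\geq2$, Proposition~\ref{prop:algebraic} still applies, but we do not know whether the conclusion of Theorem~\ref{thm:main} holds for all targets. Theorem~\ref{thm:kernels} does not extend to this case. For $n\geq3$, let $K=1-z\cdot w$ and $u=z_1w_2+w_3$. The form $\theta_u$ is a multiple of $dz_1\otimes d(w_3/w_2)$, and the inverse of $\theta_K$ is
\[
 K\Bigl(\sum_j\partial_{z_j}\otimes\partial_{w_j}-\sum_{j,l}z_jw_l\,\partial_{z_j}\otimes\partial_{w_l}\Bigr).
\]
Thus $\theta_u$ has rank one and trace zero with respect to $\theta_K$, and $\det\theta_{Ku}=\det\theta_K$. The kernel $Ku$ is not Hermitian, so it does not come from a holomorphic map. The example shows that a proof in the remaining case must use more than the polarized identity.
\end{remark}

\end{document}
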